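\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}

\title[The {\L}ojasiewicz exponent]{The {\L}ojasiewicz exponent for weighted
homogeneous polynomials with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14B05, 32S05.}

\begin{document}

\begin{abstract}
We extend the formula for the {\L}ojasiewicz exponent of a weighted
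homogeneous polynomial to non-isolated singularities, under sharp conditions
on the weights. For arbitrary weights we decide exactly when the formula
holds, and describe the exponent when it does not.
\end{abstract}
\maketitle

For a nonzero holomorphic germ $f\colon(\C^n,0)\to(\C,0)$, let $\ell(f)$ be
the least number $\ell\geq1$ such that
\begin{equation}\label{loj}
|\grad f|\geq \text{const.}\,|f|^{1-1/\ell}
\end{equation}
near the origin. This number exists and is rational \cite{LT}. We call
$L(f)=\ell(f)-1$ the {\L}ojasiewicz exponent of $f$. For an isolated critical
point it is the usual one: Teissier \cite{T} proved that $L(f)$ is then the
best exponent in $|\grad f(z)|\geq\text{const.}\,|z|^{L}$. The advantage of
\eqref{loj} is that it makes sense for any critical locus.

If $f$ is weighted homogeneous of type $(d;w_1,\dots,w_n)$, has an isolated
critical point, and satisfies $d\geq2w_i$ for all $i$, then
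\begin{equation}\label{old}
L(f)=\max_{i}\Bigl(\frac d{w_i}-1\Bigr).
\end{equation}
This is due to Krasi\'nski, Oleksik and P{\l}oski \cite{KOP} for $n=3$, and
to Abderrahmane \cite{A} and Brzostowski \cite{B} for all $n$. These papers
also treat weights larger than $d/2$. The later formulas for Newton
non-degenerate germs \cite{BKO,S} again require an isolated critical point.
Without that assumption, the exponent has been computed in two variables
\cite{HP2,NPH}. In more variables, Haraux and Pham \cite{HP1} proved the
inequality $\leq$ in \eqref{old} under a condition at infinity, and Oka
\cite{O} gave upper bounds for certain non-degenerate functions and products.

Here we remove the assumption on the critical locus. Let $\ell'(f)$ be the
supremum of the best values of $\ell$ in \eqref{loj} near the points
$p\neq0$, so that $\ell'(f)=1$ for an isolated singularity. We prove that
\emph{\eqref{old} holds for every weighted homogeneous polynomial with
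$d\geq2\ell'(f)w_i$ for all $i$}, and that the factor $2\ell'(f)$ is optimal.
This follows from Theorem \ref{main}, which gives two finer conditions.

Theorem \ref{general} has no hypothesis on the weights or on the
singularities. It says that $\ell(f)=\max\{\ell'(f),d/\omega(f)\}$, where the
weight $\omega(f)$ is singled out by Euler characteristics of hyperplane
sections of $f^{-1}(0)$, with one exception. In the exceptional case
$\ell(f)\leq2\ell'(f)$, and $f$ has the degree and the exponent of a monomial
$z_i^\alpha z_j^\beta$ with rational $\alpha,\beta$. We show that in this
case no formula in terms of the type, $\ell'(f)$ and the zero set can exist.

The upper bound comes from Paunescu's weighted gradient \cite{Pa}, as in
\cite{A}. The lower bound is reduced, as in \cite{KOP}, to the existence of a
certain polar curve. In \cite{A,B} this curve is obtained from theorems on
$\mu$-constant deformations, which do not apply when $\mu=\infty$. We work
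instead with the $1$-jets of a fractional power $f^\gamma$, chosen so that
its gradient tends to infinity along $f^{-1}(0)\setminus\{0\}$. To them we
apply the specialization of Lagrangian varieties (see \cite{LeT}) and
P{\l}oski's method of characteristic polynomials \cite{Pl}.

\begin{notation}
We write $\p_if=\p f/\p z_i$, $\grad f=(\p_1f,\dots,\p_nf)$ and
$\langle z,\xi\rangle=\sum z_i\xi_i$. The relation $\varphi\lesssim\psi$
means $\varphi\leq C\psi$ for a constant $C>0$ on the set under
consideration, and $\varphi\sim\psi$ means
$\varphi\lesssim\psi\lesssim\varphi$. The Euler characteristic is denoted
by $\chi$.
\end{notation}

\section{Weighted homogeneous filtration and hyperplane sections}

Fix $n\geq2$ and positive integers $d$ and $w_1\leq\dots\leq w_n$. Put
\[
t\cdot z=(t^{w_1}z_1,\dots,t^{w_n}z_n),\qquad
\rho(z)=\max_i|z_i|^{1/w_i},\qquad S=\{\rho=1\}.
\]
Throughout, $f\neq0$ is a weighted homogeneous polynomial of type $(d;w)$,
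that is, $f(t\cdot z)=t^df(z)$. Its zero set is $V$. A germ $g$ has
\emph{weighted initial form} $f$ if $t^{-d}g(t\cdot z)\to f(z)$ as $t\to0$.
By Euler's identity
\begin{equation}\label{euler}
\sum_i w_iz_i\,\p_if=d\cdot f,
\end{equation}
all critical points of $f$ lie on $V$. Let $\ell_p(f)$ be the least
$\ell\geq1$ for which \eqref{loj} holds near $p$. It equals $1$ exactly when
$p$ is not a critical point. We set
\[
\ell'(f)=\sup_{p\neq0}\ell_p(f),\qquad L'(f)=\ell'(f)-1 .
\]
A monomial $z_1^{m_1}\cdots z_k^{m_k}$ has $\ell=m_1+\dots+m_k$, because
$|\grad f|/|f|\sim\max_{i\leq k}1/|z_i|$ when all $m_i>0$.

Let $\|\grad f\|_w=\sum_i\rho^{w_i}|\p_if|$. Suppose that $K\subset S$ is
compact and $\ell\geq\ell_p(f)$ for all $p\in K$. Then \eqref{loj} holds on a
neighborhood $K'$ of $K$ in $S$. Therefore
\begin{equation}\label{wloj}
\|\grad f(z)\|_w\gtrsim\rho(z)^{d/\ell}\,|f(z)|^{1-1/\ell}
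\qquad\text{for } z=t\cdot p,\ t>0,\ p\in K',
\end{equation}
since both sides are homogeneous of degree $d$ in $t$.

\begin{prop}\label{easy}
$\max\{\ell'(f),d/w_n\}\leq\ell(f)\leq\max\{\ell'(f),d/w_1\}$.
\end{prop}

\begin{proof}
The number $\ell_p(f)$ is constant along each orbit, and each orbit
accumulates at $0$. Hence $\ell'(f)\leq\ell(f)$. If $f(p)\neq0$, then at
$t\cdot p$ we have $|f|\sim t^d$ and $|\grad f|\lesssim t^{d-w_n}$ as
$t\to0^+$, so $\ell(f)\geq d/w_n$. Finally, apply \eqref{wloj} with $K=S$
and $\ell=\max\{\ell'(f),d/w_1\}$. For $0<\rho\leq1$ it gives
\[
|\grad f|\gtrsim\rho^{-w_1}\|\grad f\|_w
\gtrsim\rho^{d/\ell-w_1}|f|^{1-1/\ell}\geq|f|^{1-1/\ell}.\qedhere
\]
\end{proof}

A \emph{linear form of weight $\omega$} is a nonzero linear combination
$\lambda$ of the variables of weight $\omega$. After a linear change of these
variables, $\lambda=z_k$. Let $y=(z_i)_{i\neq k}$ be the coordinates on the
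hyperplane $\{\lambda=1\}$. On it $\rho\geq1$. Put
\begin{gather*}
h=f|_{\{\lambda=1\}},\qquad U=\{h\neq0\},\qquad
\|\grad h\|_w=\sum_{i\neq k}\rho^{w_i}|\p_ih|,\\
a_\lambda=\sup\{\ell_p(f):p\neq0,\ \lambda(p)=0\}.
\end{gather*}
By \eqref{euler}, on this hyperplane
\begin{equation}\label{slice}
\|\grad f\|_w\lesssim\rho^{\omega}\bigl(|h|+\|\grad h\|_w\bigr).
\end{equation}
As $y\to\infty$, the point $\rho(z)^{-1}\cdot z$ approaches
$K=S\cap\{\lambda=0\}$. So \eqref{wloj} and \eqref{slice} give
\begin{equation}\label{infty}
1+\frac{\|\grad h\|_w}{|h|}\gtrsim
\Bigl(\frac{\rho^{\,d-a_\lambda\omega}}{|h|}\Bigr)^{1/a_\lambda}
\qquad\text{for large } y\in U.
\end{equation}

The next statement is a weighted variant of Broughton's count of the critical
points of a tame polynomial \cite{Br}.

\begin{prop}\label{count}
Suppose that $a_\lambda\omega<d$. Then $h$ has finitely many critical points
in $U$, and it is a locally trivial fibration over the set of its nonzero
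regular values. The sum $\nu(f,\lambda)$ of the Milnor numbers of these
critical points satisfies
\[
\chi\bigl(V\cap\{\lambda=1\}\bigr)=1+(-1)^n\,\nu(f,\lambda).
\]
\end{prop}

\begin{proof}
Choose a smooth function $\tilde\rho\sim\rho$ on the hyperplane. The metric
$\sum_{i\neq k}\tilde\rho^{-2w_i}|\dd y_i|^2$ is complete, since a path along
which $\rho$ doubles has length bounded below. In this metric the norm of
$\dd h/h$ is comparable to $\|\grad h\|_w/|h|$. By \eqref{infty}, for each
$\varepsilon>0$,
\begin{equation}\label{PS}
\|\grad h\|_w/|h|\to\infty\quad\text{as } y\to\infty
\text{ in }\{\varepsilon\leq|h|\leq1/\varepsilon\}.
\end{equation}
A polynomial has finitely many critical values. Hence the critical locus of
$h$ in $U$ is a compact algebraic set, and so it is finite. Over a compact
set of nonzero regular values, constant vector fields lift along the gradient
of $h$ to bounded vector fields. Their flows trivialize $h$.

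Let $U_R=\{0<|h|\leq R\}$ and take $\varepsilon$ small. Then $U_\varepsilon$
is a bundle over a punctured disc, so $\chi(U_\varepsilon)=0$, and $U$
retracts by deformation onto $U_{1/\varepsilon}$. By \eqref{PS}, the function
$\log|h|$ satisfies the Palais--Smale condition between these two levels. A
small compactly supported perturbation splits a critical point with Milnor
number $\mu$ into $\mu$ non-degenerate ones of index $n-1$. By Morse theory,
$U$ has the homotopy type of $U_\varepsilon$ with $\nu(f,\lambda)$ cells of
dimension $n-1$ attached. Thus $\chi(U)=(-1)^{n-1}\nu(f,\lambda)$, and
$\chi(V\cap\{\lambda=1\})=1-\chi(U)$.
\end{proof}

\section{The results}

The log canonical threshold $\lct_p(f)$ is the supremum of the $s$ for which
$|f|^{-2s}$ is integrable near $p$. We use three numbers, all of which depend
only on the behavior of $f$ away from the origin:
\[
a=\sup_{p\neq0,\ p_1=0}\ell_p(f),\qquad
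b=\sup_{p_1\neq0}\ell_p(f),\qquad
c=\inf_{p\neq0}\lct_p(f).
\]
Thus $\ell'(f)=\max\{a,b\}$. Any linear form of weight $w_1$ may serve as the
coordinate $z_1$.

\begin{thm}\label{main}
Let $f$ be a weighted homogeneous polynomial of type $(d;w)$, with
$w_1\leq\dots\leq w_n$ and with any critical locus. Suppose that
\[
\text{\rm(A)}\quad d>aw_1+bw_n\qquad\text{or}\qquad
\text{\rm(B)}\quad cd>w_1+\dots+w_n .
\]
Then
\begin{equation}\label{formula}
L(f)=\max\Bigl\{L'(f),\ \max_i\Bigl(\frac d{w_i}-1\Bigr)\Bigr\}.
\end{equation}
In case {\rm(A)} the term $L'(f)$ can be omitted.
\end{thm}

Neither inequality can be relaxed to $\geq$ (Remark \ref{sharp}). Since
$\lct_p(f)\geq1/\ord_pf$ \cite[Lemma 8.10]{K}, condition (B) holds whenever
$d>m(w_1+\dots+w_n)$, where $m$ is the largest multiplicity of $f$ at a
nonzero point.

\begin{cor}\label{cor1}
If $d\geq2\ell'(f)w_i$ for all $i$, then $L(f)=\max_i(d/w_i-1)$.
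\end{cor}

For $\ell'(f)=1$ this is the main theorem of \cite{A}. The other two
corollaries concern germs which need not be weighted homogeneous.

\begin{cor}\label{cor2}
If the weighted initial form of a germ $g$ has degree $d$ and satisfies
{\rm(A)}, then $L(g)\geq\max_i(d/w_i-1)$.
\end{cor}

\begin{cor}\label{cor3}
Let $g=g_1^{m_1}\cdots g_k^{m_k}$, where $m_j\geq1$ and $g_j$ has weighted
initial form $f_j$ of degree $d_j>0$. Suppose that at each $p\neq0$ the $f_j$
vanishing at $p$ have independent differentials, and that $d_1>w_1+w_n$. Then
\[
L(g)=\max_i\Bigl(\frac{m_1d_1+\dots+m_kd_k}{w_i}-1\Bigr).
\]
\end{cor}

\section{Proofs of Theorem \ref{main} and Corollaries \ref{cor1},
\ref{cor2} and \ref{cor3}}

Lower bounds will come from the following form of
\cite[Proposition 2]{KOP}.

\begin{lem}\label{polar}
Let $\lambda$ be a linear form of weight $\omega$ with $a_\lambda\omega<d$
and $\nu(f,\lambda)>0$. Then $\ell(g)\geq d/\omega$ for every germ $g$ with
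weighted initial form $f$, and in particular for $g=f$.
\end{lem}

\begin{proof}
Take $\lambda=z_k$, and let $p\in U$ be a critical point of $h$. It is
isolated, and $G_t(z)=t^{-d}g(t\cdot z)$ tends to $f$ locally uniformly as
$t\to0^+$. Hence $G_t|_{\{z_k=1\}}$ has critical points $p_t\to p$. At
$t\cdot p_t$ we have $|g|\sim t^d$ and
$|\grad g|=|\p_kg|\lesssim t^{d-\omega}$.
\end{proof}

For a polynomial $h\neq0$ on $\C^N$ and a rational $\gamma>0$, let
\[
J^\gamma(h)=\Bigl\{(y,\xi,u)\in\C^{2N+1}:\ h(y)\neq0,\
u\text{ is a value of }h(y)^\gamma,\
\xi=\gamma u\,\frac{\grad h(y)}{h(y)}\Bigr\}.
\]
This smooth algebraic variety is a finite unramified covering of
$\{h\neq0\}$. On it
\begin{equation}\label{jet}
\dd u=\langle\xi,\dd y\rangle,\qquad|\xi|=\gamma|h|^{\gamma-1}|\grad h|.
\end{equation}

\subsection{Proof of Theorem \ref{main}}

In this subsection $\lambda=z_1$, so that $a_\lambda=a$, and $N=n-1$.

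\begin{lem}\label{keyA}
If {\rm(A)} holds, then $\nu(f,z_1)>0$.
\end{lem}

\begin{proof}
We have $aw_1<d$, so Proposition \ref{count} and \eqref{PS} apply. Suppose
that $h$ has no critical point in $U$. Choose a rational $\gamma$ with
\begin{equation}\label{gamma}
0<\gamma<1/b,\qquad aw_1+w_n/\gamma<d,
\end{equation}
and put $\Lambda=J^\gamma(h)$. We shall find points which violate
\eqref{infty}.

\smallskip\noindent\emph{Step 1. The minimum of the gradient.}
Near a zero of $h$, \eqref{slice} gives $|h|+|\grad h|\gtrsim|h|^{1-1/b}$,
and hence $|\grad h|\gtrsim|h|^{1-1/b}$. By \eqref{jet}, $|\xi|\to\infty$ as
$y$ tends to this zero. Thus $\Lambda$ is closed in $\C^{2N+1}$. As
$\xi\neq0$ on $\Lambda$, the minimum
\[
m(s)=\min\Bigl\{\sum_{i\geq2}s^{w_i}|\xi_i|:\ (y,\xi,u)\in\Lambda,\
\rho(1,y)\leq s\Bigr\},\qquad s\geq1,
\]
is attained and positive. It is a semialgebraic function of $s$, and a fixed
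point of $\Lambda$ shows that $m(s)\lesssim s^{w_n}$. Therefore
$m(s)\sim s^e$ as $s\to\infty$, for a rational number $e\leq w_n$.

Choose a semialgebraic curve $(y(s),\xi(s),u(s))$ of minimum points. Its
coordinates have Puiseux expansions at infinity, with $y_i=O(s^{w_i})$ and
$\xi_i=O(s^{e-w_i})$. Hence $u'=\sum\xi_iy_i'=O(s^{e-1})$, and
$u=u_0+O(s^e)$ for a constant $u_0$. If $e<0$ and $u_0\neq0$, then $|h|$ has
a positive limit along the curve, while $\|\grad h\|_w/|h|\to0$. This is
impossible by \eqref{PS} and the absence of critical points. So $u=O(s^e)$ in
all cases.

\smallskip\noindent\emph{Step 2. A degeneration of $\Lambda$.}
Take an integer $M>0$ such that $Me$ is an integer. For $\sigma\in\C^*$ put
\[
\Phi_\sigma(y,\xi,u)=\bigl((\sigma^{Mw_i}y_i)_i,\
(\sigma^{M(e-w_i)}\xi_i)_i,\ \sigma^{Me}u\bigr).
\]
Let $X$ be the closure of
$\{(\Phi_\sigma(x),\sigma):x\in\Lambda,\ \sigma\in\C^*\}$ in
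$\C^{2N+1}\times\C$, and let $\Lambda_0=X\cap\{\sigma=0\}$. The curve of
Step 1, with $s=\sigma^{-M}$, shows that $\Lambda_0$ is not empty. It has
pure dimension $N$, because $X$ has pure dimension $N+1$ and no component in
$\{\sigma=0\}$.

The form $\theta=\dd u-\langle\xi,\dd y\rangle$ vanishes on each
$\Phi_\sigma(\Lambda)$, so $\theta\wedge\dd\sigma=0$ on the regular part of
$X$. Over a general point of a component of $\Lambda_0$, the normalization of
$X$ is smooth, $\sigma$ is a power of a local coordinate $\tau$, and
$\{\tau=0\}$ maps locally isomorphically to $\Lambda_0$. There
$\theta\wedge\dd\tau=0$. Hence $\theta$ vanishes on the regular part of
$\Lambda_0$.

A point of $\Lambda_0$ is a limit of points $\Phi_\sigma(y,\xi,u)$ with
$(y,\xi,u)\in\Lambda$ and $s=|\sigma|^{-M}\to\infty$. Along such a sequence
$\rho(1,y)\leq Cs$ for some $C\geq1$, so that
$\sum s^{w_i}|\xi_i|\gtrsim m(Cs)\gtrsim s^e$. It follows that $\xi\neq0$ at
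every point of $\Lambda_0$.

\smallskip\noindent\emph{Step 3. The contradiction.}
Let $Z$ be a component of $\Lambda_0$, and suppose that $u$ is constant on
$Z$. Then $Z$ is an $N$-dimensional subvariety of $\C^{2N}$ on which
$\langle\xi,\dd y\rangle$ vanishes. It is therefore Lagrangian, and the field
$\sum\xi_i\,\p/\p\xi_i$, which is symplectically dual to
$\langle\xi,\dd y\rangle$, is tangent to it. So $Z$ is stable under
multiplication of $\xi$ by nonzero scalars. Being closed, it meets
$\{\xi=0\}$, contrary to Step 2.

Thus $u$ is not constant on $Z$. Since $\theta=0$ on $Z$, neither is $y$.
Choose a point of $Z$ with $u\neq0$ and $y\neq0$. It yields a sequence in
$\Lambda$, with $s\to\infty$, along which
\[
\rho\sim s,\qquad|u|\sim s^e,\qquad\sum s^{w_i}|\xi_i|\lesssim s^e .
\]
Along this sequence the left side of \eqref{infty} is bounded. But
$|h|=|u|^{1/\gamma}\lesssim\rho^{w_n/\gamma}$, so the right side tends to
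infinity by \eqref{gamma}.
\end{proof}

\begin{lem}\label{keyB}
If {\rm(B)} holds and $aw_1<d$, then $\nu(f,z_1)>0$.
\end{lem}

\begin{proof}
Otherwise $h\colon U\to\C^*$ is a locally trivial fibration, by Proposition
\ref{count}. Choose a rational $\gamma$ with $\sum w_i/d<\gamma<c$ such that
neither of $e^{\pm2\pi\sqrt{-1}\gamma}$ is an eigenvalue of its monodromy on
$H^*(h^{-1}(1),\C)$.

The function $|f|^{-2\gamma}$ is integrable on $\{1\leq\rho\leq2\}$. Passing
to $\{2^j\leq\rho\leq2^{j+1}\}$ multiplies the integral by
$4^{j(\sum w_i-\gamma d)}$. So $|f|^{-2\gamma}$ is integrable on
$\{\rho\geq1\}$, which contains $\{|z_1|\geq1\}$. The action of $\C^*$ is
transitive on the hyperplanes $z_1=\text{const.}\neq0$. By Fubini's theorem,
$|h|^{-2\gamma}$ is integrable on $\C^N$.

Hence $\eta=u^{-1}\dd y_2\wedge\dots\wedge\dd y_n$ is a square integrable
holomorphic form of top degree on $J^\gamma(h)$. It extends holomorphically
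to a smooth projective compactification with normal crossing boundary. By
Deligne's theorem \cite[3.2.13--14]{D}, global logarithmic forms inject into
the cohomology of the open part. So $\eta$ has a nonzero class in
$H^N(J^\gamma(h),\C)$.

This class is an eigenvector of the covering transformation
$u\mapsto e^{2\pi\sqrt{-1}\gamma}u$. Its eigenspace is
$H^N(U,h^*\mathcal L)$, where $\mathcal L$ is a rank one local system on
$\C^*$ with monodromy $e^{\pm2\pi\sqrt{-1}\gamma}$. This space is zero by the
Wang sequence and the choice of $\gamma$, a contradiction.
\end{proof}

We can now prove the theorem. If $\ell'(f)\geq d/w_1$, then \eqref{formula}
follows from Proposition \ref{easy}. Otherwise $aw_1<d$, and Lemma \ref{keyA}
or \ref{keyB} gives $\nu(f,z_1)>0$. Then $\ell(f)\geq d/w_1$ by Lemma
\ref{polar}, and equality holds by Proposition \ref{easy}. Finally, (A)
implies $a,b<d/w_1$, so in that case $L'(f)$ can be omitted. \qed

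\subsection{Proof of Corollaries \ref{cor1} and \ref{cor2}}

Let $d\geq2\ell'(f)w_n$. If $w_1<w_n$, then (A) holds. If $w_1=w_n$, both
bounds in Proposition \ref{easy} equal $d/w_1$. This proves Corollary
\ref{cor1}. Corollary \ref{cor2} follows from Lemmas \ref{keyA} and
\ref{polar}. \qed

\subsection{Proof of Corollary \ref{cor3}}

Put $f=\prod f_j^{m_j}$, $d=\sum m_jd_j$ and $m=\sum m_j$. Since
$d_j\geq w_1$ and $d_1>w_1$, we have $m<d/w_1$. For small $t>0$ let
$G_{j,t}(z)=t^{-d_j}g_j(t\cdot z)$. Let $G_{j,0}=f_j$ and
$G_t=\prod G_{j,t}^{m_j}$.

Take $p\in S\cap V$ and put $I=\{j:f_j(p)=0\}$. The differentials of the
$G_{j,t}$ with $j\in I$ are uniformly independent for $(z,t)$ near $(p,0)$.
Therefore, near $(p,0)$ and where $G_t\neq0$,
\[
\frac{|\grad G_t|}{|G_t|}
=\Bigl|\sum_jm_j\frac{\grad G_{j,t}}{G_{j,t}}\Bigr|
\gtrsim\max_{j\in I}\frac1{|G_{j,t}|}\gtrsim|G_t|^{-1/m}.
\]
At points of $S\setminus V$ we have $\grad f\neq0$. By compactness,
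$|\grad G_t|\gtrsim|G_t|^{1-1/m}\gtrsim|G_t|^{1-w_1/d}$ on $S$, uniformly for
small $t\geq0$. For $t=0$ this gives $\ell'(f)\leq m$. For $t>0$ and $p\in S$
it gives
\[
|\grad g(t\cdot p)|\geq t^{d-w_1}|\grad G_t(p)|
\gtrsim|g(t\cdot p)|^{1-w_1/d},
\]
so $\ell(g)\leq d/w_1$.

Now let $\tilde f=f_1^Mf$. By the same estimate, $\ell'(\tilde f)\leq M+m$.
Its degree is $Md_1+d$, so $\tilde f$ satisfies (A) for large $M$, and
$\nu(\tilde f,z_1)>0$. Proposition \ref{count} applies to both $f$ and
$\tilde f$, and they have the same zero set. Hence
$\nu(f,z_1)=\nu(\tilde f,z_1)>0$, and $\ell(g)\geq d/w_1$ by Lemma
\ref{polar}. \qed

\begin{rem}\label{sharp}
The hypotheses are sharp. For any positive integers $a,b$ and any $w_1<w_2$,
the monomial $z_1^az_2^b$ has equality in (A), and $\ell=a+b<d/w_1$. If
$w_1<w_n$, then $(z_1\cdots z_n)^k$ has $c=1/k$ and equality in (B), and
$\ell=kn<d/w_1$. Finally, for $M\geq2$ the polynomial
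\[
f=(z_1z_n+z_2^2+\dots+z_{n-1}^2)^k
\]
has type $(2kM;M-1,M,\dots,M,M+1)$ and $\ell'(f)=k$. It is also homogeneous,
so $\ell(f)=2k<d/w_1$ by Proposition \ref{easy}. Since $d/w_n\to2\ell'(f)$ as
$M\to\infty$, the factor in Corollary \ref{cor1} cannot be lowered, for any
$n$ and any integer value of $\ell'(f)$.
\end{rem}

\section{The essential linear forms}

When \eqref{formula} fails, the smallest weight has to be discarded. The
topology of $V$ tells us which weights to keep.

\begin{defn}
A linear form $\lambda$ of weight $\omega$ is \emph{essential} for $f$ if
$\chi(V\cap\{\lambda=1\})\neq1$. Let $\omega(f)$ be the least weight of an
essential form, with $\omega(f)=\infty$ if there is none.
\end{defn}

\begin{thm}\label{general}
Every weighted homogeneous polynomial $f$ of type $(d;w)$ satisfies
\begin{equation}\label{lower}
\ell(f)\geq\max\Bigl\{\ell'(f),\ \frac d{\omega(f)}\Bigr\}.
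\end{equation}
Either equality holds, or there are weights $w_i<w_j$ and rational numbers
$0<\alpha,\beta\leq\ell'(f)$ such that
\begin{equation}\label{mono}
\alpha w_i+\beta w_j=d,\qquad\ell(f)=\alpha+\beta .
\end{equation}
In particular:
\begin{enumerate}
\item $\ell(f)=d/\omega(f)$ as soon as one of these two numbers exceeds
$2\ell'(f)$;
\item formula \eqref{formula} holds if and only if $\ell'(f)\geq d/w_1$ or
$\omega(f)=w_1$.
\end{enumerate}
\end{thm}

For an isolated singularity we have $\ell'(f)=1$ and $\ell(f)\geq2$. The
theorem then gives $L(f)=\max\{1,d/\omega(f)-1\}$, a topological form of the
formulas in \cite{A,B} for unrestricted weights.

\begin{proof}
Let $\lambda$ be essential of weight $\omega$. If $\ell'(f)\geq d/\omega$,
then $\ell(f)\geq d/\omega$ by Proposition \ref{easy}. Otherwise Proposition
\ref{count} gives $\nu(f,\lambda)>0$, and Lemma \ref{polar} gives the same
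bound. This proves \eqref{lower}. Assertions (1) and (2) follow from the
stated alternative and Proposition \ref{easy}, because \eqref{mono} implies
$\ell(f)\leq2\ell'(f)$ and $\ell(f)<d/w_1$.

To prove the alternative we may assume $\ell(f)>\ell'(f)$. Only the ratios
$w_i/d$ matter, so we normalize $d=1$ and allow rational weights. Put
$r=1/\ell(f)$, and choose a rational $\gamma$ with $r<\gamma<1/\ell'(f)$.

\smallskip\noindent\emph{Step 1. The Legendre transform of $f^\gamma$.}
Let $\Lambda$ be the closure of $J^\gamma(f)$ in $\C^{2n+1}$, with
coordinates $(z,\xi,u)$. It is algebraic of pure dimension $n$. Since
$\gamma<1/\ell'(f)$, we have $|\xi|\to\infty$ when $z$ tends to a nonzero
point of $V$. Hence
\begin{equation}\label{boundary}
\Lambda\setminus J^\gamma(f)\subset\{z=0,\ u=0\}.
\end{equation}
Since $\gamma>r$, the inequality $|\grad f|\gtrsim|f|^{1-\gamma}$ fails near
$0$. So $\Lambda$ contains the origin, and by \eqref{euler} and
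\eqref{boundary} this is its only point with $\xi=0$. Therefore
$\xi\colon(\Lambda,0)\to(\C^n,0)$ is a finite branched covering, of degree
$D$ say. From now on we work with this germ. Let $\Delta\ni0$ be a
hypersurface germ containing the branch locus and the image of
$\Lambda\setminus J^\gamma(f)$.

Put $v=\langle z,\xi\rangle-u$. Then $\dd v=\langle z,\dd\xi\rangle$. On each
local sheet over the complement of $\Delta$, $v$ is thus a holomorphic
function of $\xi$ with $\grad v=z\neq0$. Consider the characteristic
polynomial of $v$,
\[
P(\xi,T)=\prod_{\text{sheets}}(T-v)=T^D+\sum_{j=1}^DP_j(\xi)\,T^{D-j}.
\]
The $P_j$ are holomorphic, vanish at $0$, and are not all zero. Define
$\kappa>-1$ by $1+\kappa=\min_j(\ord P_j)/j$. Then
$|v|\lesssim|\xi|^{1+\kappa}$, and
\[
P^0(\xi,T)=\lim_{s\to0^+}s^{-D(1+\kappa)}P(s\xi,s^{1+\kappa}T)
\]
is a polynomial different from $T^D$. It is monic in $T$, and homogeneous
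when the $\xi_i$ have degree $1$ and $T$ has degree $1+\kappa$.

\smallskip\noindent\emph{Step 2. The roots of $P^0$.}
Let $B$ be a ball whose closure misses the tangent cone of $\Delta$. Then
$sB$ misses $\Delta$ for small $s>0$, and the $D$ functions
$s^{-1-\kappa}v(s\xi)$ are holomorphic and uniformly bounded on $B$. Along a
sequence $s\to0$ they converge, with their derivatives, to the $D$ roots
$T=\psi(\xi)$ of $P^0$. Each root satisfies
$\langle\grad\psi,\xi\rangle=(1+\kappa)\psi$. On the corresponding sheet over
$s\xi$ we therefore have
\begin{equation}\label{limits}
s^{-\kappa}z\to\grad\psi(\xi),\qquad s^{-1-\kappa}u\to\kappa\,\psi(\xi).
\end{equation}
Some root $\psi$ is nonzero, and hence nonconstant. Since $z\to0$, it follows
that $\kappa>0$.

By Cauchy's estimates, $|z|\lesssim s^\kappa$ over $sB'$ for a smaller ball
$B'$ and all small $s$. So the $j$-th coefficient of the characteristic
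polynomial of each $z_i$ has order at least $j\kappa$. Consequently
$|z|\leq C|\xi|^\kappa$ on the whole germ $(\Lambda,0)$, for one constant
$C$. By \eqref{limits}, every local holomorphic root of $P^0$ satisfies
\begin{equation}\label{root}
|\grad\psi(\xi)|\leq C|\xi|^\kappa .
\end{equation}
This holds first outside the tangent cone of $\Delta$, and then everywhere by
continuity.

We also obtain $|u|\leq|z||\xi|+|v|\lesssim|\xi|^{1+\kappa}$, and
\eqref{limits} shows that this exponent cannot be increased. By \eqref{jet},
the inequality reads $|\grad f|\gtrsim|f|^{1-\gamma\kappa/(1+\kappa)}$. It
holds trivially at those points $z$ near $0$ where $\xi$ is not small. Hence
\begin{equation}\label{kappa}
r=\frac{\gamma\kappa}{1+\kappa},\qquad\text{that is,}\qquad
(1+\kappa)(\gamma-r)=\gamma .
\end{equation}

\smallskip\noindent\emph{Step 3. The weights.}
The variety $\Lambda$ is stable under the rotations with weights $w_i$ on
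$z_i$, $\gamma-w_i$ on $\xi_i$ and $\gamma$ on $u$. The function $v$ has
weight $\gamma$. So every monomial $\xi^m$ of $P_j$ satisfies
$\sum m_i(\gamma-w_i)=j\gamma$. If it occurs in $P^0$, then also
$\sum m_i(\gamma-r)=j\gamma$, by \eqref{kappa}. Subtracting, we see that
$P^0$ is invariant under
\[
\xi\longmapsto\xi^{(s)}=(s^{w_1-r}\xi_1,\dots,s^{w_n-r}\xi_n),\qquad s>0 .
\]
By continuity in $s$, so is each of its monic irreducible factors. Let
$Q\neq T$ be such a factor, and let $I$ be the set of $i$ such that $\xi_i$
occurs in $Q$. It is not empty, since $P^0(0,T)=T^D$. Let $\omega_-$ and
$\omega_+$ be the least and the greatest $w_i$ with $i\in I$. Every monomial
$\xi^mT^j$ of $Q$ satisfies $\sum m_i(w_i-r)=0$, which leaves two cases.

\smallskip\noindent\textbf{Case 1:} $\omega_-=\omega_+=r$.
Choose $\xi$, with $\xi_i=0$ for $i\notin I$, such that $Q(\xi,T)$ is not a
power of $T$. Then $P(s\xi,T)\neq T^D$ for small $s>0$. So over $s\xi$ there
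is a point of $\Lambda$ with $v\neq0$, and by \eqref{boundary} it lies in
$J^\gamma(f)$. We get a point $z$ such that $f(z)\neq0$ and $\grad f(z)$ is
proportional to $\xi$.

The linear form $\lambda=\langle\,\cdot\,,\xi\rangle$ has weight $r$, and
$\lambda(z)\neq0$ by \eqref{euler}. The orbit of $z$ therefore meets
$\{\lambda=1\}$ at a critical point of $h$ in $U$. Since
$a_\lambda r\leq\ell'(f)r<1$, Proposition \ref{count} shows that $\lambda$ is
essential. Thus $\omega(f)\leq r$, and equality holds in \eqref{lower}.

\smallskip\noindent\textbf{Case 2:} $\omega_-<r<\omega_+$.
As $Q$ is irreducible, it has a zero $(\xi,T)$ at which $\p Q/\p T$ and all
$\p Q/\p\xi_i$, $i\in I$, are nonzero. We may take $\xi_i=0$ for $i\notin I$.
The implicit function theorem at $(\xi^{(s)},T)$ gives a local root of $Q$.
By invariance, its derivative in $\xi_i$ at $\xi^{(s)}$ is $c_is^{r-w_i}$,
where $c_i$ does not depend on $s$ and is nonzero for $i\in I$. Now
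\eqref{root} gives
\[
\max_{i\in I}s^{r-w_i}\lesssim\Bigl(\max_{i\in I}s^{w_i-r}\Bigr)^{\kappa}
\qquad\text{for all }s>0 .
\]
Letting $s\to0$ and $s\to\infty$, we find
$\omega_+-r\leq\kappa(r-\omega_-)$ and $r-\omega_-\leq\kappa(\omega_+-r)$.
Define
\[
\alpha=\frac{\omega_+-r}{r(\omega_+-\omega_-)},\qquad
\beta=\frac{r-\omega_-}{r(\omega_+-\omega_-)} .
\]
Then $\alpha\omega_-+\beta\omega_+=1$ and $\alpha+\beta=1/r=\ell(f)$.
Moreover $\alpha\leq\kappa\beta$ and $\beta\leq\kappa\alpha$, so by
\eqref{kappa}
\[
\max\{\alpha,\beta\}\leq\frac{\kappa}{1+\kappa}(\alpha+\beta)=\frac1\gamma .
\]

If the inequality \eqref{lower} is strict, Case 2 occurs for every choice of
$\gamma$. Let $\gamma$ increase to $1/\ell'(f)$ along a sequence for which
the pair $(\omega_-,\omega_+)$ is constant. Then $\alpha$ and $\beta$ are
constant too, and in the limit $\alpha,\beta\leq\ell'(f)$.
\end{proof}

\begin{example}
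The discriminant of $T^4+z_1T^2+z_2T+z_3$ has type $(12;2,3,4)$. It is
singular along two curves, neither contained in $\{z_1=0\}$, and its
transversal singularities are a node and a cusp. Thus $a=1$, $b=3$ and
$c=5/6$. Condition (A) fails, but (B) holds since $10>9$. Theorem \ref{main}
gives $L(f)=\max\{2,5\}=5$.
\end{example}

\begin{example}
The case \eqref{mono} occurs even when the monomials of $f$ determine its
weights. Let
\[
f=z_1^6z_2+z_1^5z_3+z_3^3,\qquad\text{of type }(15;2,3,5).
\]
The critical locus is the $z_2$-axis. The transversal singularity has
weighted initial form $z_1^6+z_3^3$ for the weights $(1,2)$, so $\ell'(f)=6$.
Put $\delta=|\grad f|^{1/6}$. From $\p_2f$, $\p_3f$ and $z_1\p_1f$ we get in
turn
\[
|z_1|\lesssim\delta,\qquad|z_3|\lesssim\delta^{5/2},\qquad
|z_1^6z_2|\lesssim\delta^7 .
\]
Hence $|f|\lesssim\delta^7$. On the curve $z_1=z_2=t$, $3z_3^2=-t^5$ we have
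$|f|\sim\delta^7$. So $\ell(f)=7$, which is neither $\ell'(f)$ nor any
$d/w_i$. Here \eqref{mono} reads $6w_1+w_2=15$ and $7=6+1$.
\end{example}

\begin{rem}
Theorem \ref{general} does not specify $\alpha$ and $\beta$, and the data it
uses cannot determine their sum. The monomials $z_1z_2^2z_3^3$ and
$z_1^2z_2^3z_3^2$ have the same type $(14;1,2,3)$, the same zero set and the
same value $\ell'=5$. Yet $\ell=6$ for the first and $\ell=7$ for the second.

The proof does show where to find the exponent in this case. If
$\ell(f)>\ell'(f)$, then by \eqref{limits} and \eqref{kappa} it is attained
on a branch of the polar curve $\{f\neq0,\ \grad f\in\C\xi\}$ for a general
$\xi$, as in Teissier's theorem \cite{T} for isolated singularities.
\end{rem}

\end{document}
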